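\documentclass[reqno, letterpaper, oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Number of Blaschke Shakings Needed to Approximate a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

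\begin{abstract}
It is classical that repeated Blaschke shakings can bring any convex body arbitrarily close to a simplex. We determine how many are needed, up to a factor of $\log n$. Every convex body in $\R^n$ can be brought within Banach--Mazur distance $1+\eps$ of a simplex by $O(n\log^2 n+n\log(1/\eps))$ shakings, while the Euclidean ball requires at least $\frac{n}{24}\log_2(n/\eps)-3n$. The optimal number is therefore $\Theta(n\log(1/\eps))$ once $\eps$ is quasi-polynomially small in $n$. In contrast with Steiner symmetrization, a linear number of steps does not suffice even to reach a bounded distance.
\end{abstract}

\section{Introduction}

Many geometric inequalities are proved by modifying a body one direction at a time until it resembles the expected extremizer. Two of the oldest such modifications slide the chords parallel to a given direction along their own lines. Steiner symmetrization centers each chord on a hyperplane. Shaking pushes each chord until one endpoint rests on the hyperplane. Both preserve volume and convexity. Blaschke \cite{Blaschke} used shaking to show that triangles are extremal in Sylvester's four point problem, and its discrete counterpart, compression, is a standard tool in combinatorics.

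Repeated Steiner symmetrizations lead to a ball, and the number of steps has been studied in detail. Bourgain, Lindenstrauss and Milman \cite{BLM} showed that $O(n\log n)$ symmetrizations bring a convex body within a constant factor of a ball. Klartag and Milman \cite{KM} removed the logarithm:
\begin{quote}
There are absolute constants $c,C>0$ such that every convex body in $\R^n$ with the volume of the unit ball $B$ can be transformed by $3n$ Steiner symmetrizations into a body $L$ with $cB\subseteq L\subseteq CB$.
\end{quote}
Klartag \cite{Klartag} then treated the almost isometric problem:
\begin{quote}
For $0<\eps<1/2$, one can achieve $(1-\eps)B\subseteq L\subseteq(1+\eps)B$ with $O(n^4\log^2(1/\eps))$ Steiner symmetrizations.
\end{quote}

For shaking, the simplex takes the place of the ball. This goes back to Biehl \cite{Biehl} in 1923. The following general form is due to Campi, Colesanti and Gronchi \cite{CCG}, to whom we refer for the history:
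\begin{quote}
For every compact set of positive volume in $\R^n$ there is a sequence of successive shakings that converges to a simplex.
\end{quote}
To our knowledge, the rate in this theorem has remained undetermined, and no counterpart of \cite{KM} or \cite{Klartag} has appeared. We supply nearly matching upper and lower bounds.

\begin{definition}
For a convex body $K\subseteq\R^n$, let $d(K)$ be the least $\lambda\ge1$ such that $S\subseteq K\subseteq z+\lambda S$ for some simplex $S$ and some $z\in\R^n$. Let $N(n,\eps)$ be the least $N$ such that every convex body in $\R^n$ can be transformed by at most $N$ shakings into a body $L$ with $d(L)\le1+\eps$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$ and $0<\eps\le1$,
\[
\frac{n}{24}\log_2\frac n\eps-3n\ \le\ N(n,\eps)\ \le\ C\Big(n\log^2n+n\log\frac1\eps\Big).
\]
\end{theorem}

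\begin{corollary}
There is an absolute constant $c>0$ such that $N(n,\eps)=\Theta(n\log(1/\eps))$ whenever $\eps\le c\,n^{-\log n}$.
\end{corollary}

For larger $\eps$ a gap of order at most $\log n$ remains, and we do not close it. The lower bound does show that the Klartag--Milman theorem has no analogue for shaking: reaching any fixed distance from a simplex takes at least $\frac12n\log_2n-O(n)$ steps (Proposition~\ref{prop:lb1}).

For the upper bound we first shake the body into a corner of the positive orthant. We then repeatedly apply a move that consists of two shakings and involves only two coordinates. Each normal vector of the final body is an average, over a sequence of coin flips, of linear images of the original normals. If the coins are almost fair, choosing the coordinate pairs along an expander makes all normals almost parallel. For a general body the coins can be very biased, so we compare it with auxiliary bodies whose coins are almost fair. Apart from one diagonal rescaling, the sequence of operations does not depend on the body.

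Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:lb} and~\ref{sec:ub} prove the lower and the upper bound. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

A convex body is a compact convex set with nonempty interior. Constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute. We write $|\cdot|$ for the Euclidean norm, $e_1,\dots,e_n$ for the standard basis, $\one=(1,\dots,1)$ and $s(x)=\sum_i x_i$. We put
\[
\Delta=\{x\in\R^n_+: s(x)\le1\},\qquad \Sigma=\{x\in\R^n_+:s(x)=1\}.
\]

\begin{definition}
Let $K$ be a convex body, $H$ a hyperplane and $v$ a vector not parallel to $H$. For each $y\in H$ such that $y+\R v$ meets $K$, let $\ell(y)$ be the length of $\{t:y+tv\in K\}$. The \emph{shaking} of $K$ along $v$ onto $H$ is
\[
\Sh_{v,H}K=\{y+tv:\ y\in H,\ (y+\R v)\cap K\neq\emptyset,\ 0\le t\le\ell(y)\}.
\]
\end{definition}

Since $\ell$ is concave and upper semicontinuous, this is a convex body, and it has the same volume as $K$.

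\begin{remark}\label{rem:affine}
Changing $H$ changes $\Sh_{v,H}K$ by an affine map, and an affine image of a shaking of $K$ is a shaking of the affine image of $K$. Since $d$ is affinely invariant, $N(n,\eps)$ is the same whether we require $H\perp v$ or allow arbitrary $H$ and invertible affine maps between the steps. We use the first convention in Section~\ref{sec:lb} and the second in Section~\ref{sec:ub}.
\end{remark}

\begin{definition}
A \emph{corner} is a convex body $K\subseteq\R^n_+$ such that $x\in K$ and $0\le y\le x$ imply $y\in K$. Its gauge is $V_K(x)=\min\{t\ge0:x\in tK\}$ for $x\in\R^n_+$, and we put
\[
R(K)=\max_\Sigma V_K\Big/\min_\Sigma V_K .
\]
A compact set $\cC\subseteq\R^n_+$ \emph{generates} $K$ if $V_K(x)=\max_{c\in\cC}\ip cx$ on $\R^n_+$.
\end{definition}

Thus $R(K)$ is the least ratio $b/a$ with $a\Delta\subseteq K\subseteq b\Delta$, and $d(K)\le R(K)$. Every corner is generated by
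\[
\cC_K=\{c\in\R^n_+:\ip cx\le1\text{ for all }x\in K\},
\]
because a linear functional that is at most $1$ on $K$ remains so when its negative coefficients are replaced by zero. If $V_K\le M$ on $\Sigma$, then $\cC_K\subseteq[0,M]^n$.

The next lemma is standard. A version for measurable subsets of the cube appears in \cite[Section 4.2]{Fernandez}.

\begin{lemma}\label{lem:corner}
Every convex body in $\R^n$ can be turned into a corner $K$ with $R(K)\le n$ by $n$ shakings and a diagonal linear map.
\end{lemma}

\begin{proof}
Shake along $e_k$ onto $e_k^\perp$ for $k=1,\dots,n$. After step $k$ the coordinates $x_1,\dots,x_k$ are nonnegative on the body, and the body is closed under decreasing any of them towards $0$. This is clear for $x_k$. For an earlier coordinate it follows by induction, since decreasing that coordinate can only lengthen a chord parallel to $e_k$. So we end with a corner. Rescale it so that it meets each axis in $[0,1]$. Then $\Delta\subseteq K\subseteq[0,1]^n\subseteq n\Delta$.
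\end{proof}

\section{Lower bound on $N(n,\eps)$}\label{sec:lb}

We follow two affine invariants, neither of which can move quickly towards its value for the simplex. In this section $L$ is obtained from the unit ball $B$ by $N$ shakings.

\begin{proposition}\label{prop:lb1}
If $d(L)\le\lambda$, then $N\ge n\log_2\big(\sqrt n/(e\lambda)\big)$.
\end{proposition}

\begin{proof}
Let $\sigma(K)$ be the largest volume of a simplex contained in $K$, divided by $\vol K$. We claim that one shaking at most doubles $\sigma$. Write $K=\{(y,t):g(y)\le t\le f(y)\}$ and let $(y_a,t_a)$, $0\le a\le n$, be points of the shaken body. Then $(y_a,g(y_a))$ and $(y_a,g(y_a)+t_a)$ lie in $K$. The signed volume of a simplex is linear in the vector of last coordinates of its vertices. So the signed volume of our simplex is the difference of the signed volumes of two simplices in $K$, which proves the claim.

By Hadamard's inequality, a simplex in $B$ has volume at most $2^n/n!$. Also $\vol B\ge(2/\sqrt n)^n$. Hence $\sigma(B)\le(e/\sqrt n)^n$, and
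\[
\lambda^{-n}\le\sigma(L)\le2^N(e/\sqrt n)^n.\qedhere
\]
\end{proof}

The second invariant is the affine surface area $\Omega(K)$. It is the integral over $\partial K$ of the generalized Gauss curvature raised to the power $1/(n+1)$. We need two facts valid for all convex bodies, for which see Hug \cite{Hug}. First, with $f,g$ as above and second derivatives in the sense of Alexandrov,
\begin{equation}\label{eq:graph}
\Omega(K)=\int\Big(\det(-D^2f)^{\frac1{n+1}}+\det(D^2g)^{\frac1{n+1}}\Big)\,dy .
\end{equation}
Second, the affine isoperimetric inequality states that
\begin{equation}\label{eq:aii}
\Omega(K)\le\Omega(B)\,(\vol K/\vol B)^{\frac{n-1}{n+1}}.
\end{equation}

\begin{proposition}\label{prop:lb2}
If $d(L)\le1+\eps$, then $2N\ge(n-1)\log_2\frac1{n\eps}-(n+1)\log_2(n+1)$.
\end{proposition}

\begin{proof}
Put $\theta=\frac{n-1}{n+1}$. We begin with the computation that is used for Steiner symmetrization in \cite{Hug}. For positive semidefinite matrices $P,Q$ of order $n-1$, Minkowski's determinant inequality and the concavity of $t^\theta$ give
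\[
\det(P+Q)^{\frac1{n+1}}\ge\Big((\det P)^{\frac1{n-1}}+(\det Q)^{\frac1{n-1}}\Big)^{\theta}
\ge2^{\theta-1}\Big((\det P)^{\frac1{n+1}}+(\det Q)^{\frac1{n+1}}\Big).
\]
Shaking replaces $(g,f)$ by $(0,f-g)$. So \eqref{eq:graph} yields $\Omega(L)\ge2^{-2N/(n+1)}\Omega(B)$.

Now let $S\subseteq L\subseteq z+(1+\eps)S$. The facet hyperplanes of $S$ cut at most $n+1$ caps off $L$, each of volume at most
\[
\vol L-\vol S\le\big(1-(1+\eps)^{-n}\big)\vol L\le n\eps\vol B .
\]
Near a point of $\partial L\setminus S$, the boundary of $L$ coincides with the boundary of one of these caps. Almost every point of $\partial L\cap S$ lies in the relative interior of a facet of $S$, and $\partial L$ is flat near such a point. Hence $\Omega(L)$ is at most the sum of the affine surface areas of the caps. By \eqref{eq:aii} we obtain $2^{-2N/(n+1)}\le(n+1)(n\eps)^\theta$, which is the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
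Put $X=n\log_2n$ and $Y=n\log_2(1/\eps)$. Proposition~\ref{prop:lb1} with $\lambda=2$ gives $N\ge X/2-3n$. Proposition~\ref{prop:lb2} gives $N\ge Y/4-2X$. Five times the first inequality plus the second gives $6N\ge(X+Y)/4-15n$.
\end{proof}

\section{Upper bound on $N(n,\eps)$}\label{sec:ub}

\subsection{Proof strategy}

After Lemma~\ref{lem:corner} we use a single type of operation. For $i\ne j$, let $A^0_{ij}$ and $A^1_{ij}$ be the linear maps that fix $e_l$ for $l\notin\{i,j\}$ and satisfy
\[
A^0_{ij}e_i=e_i,\qquad A^1_{ij}e_i=e_j,\qquad A^0_{ij}e_j=A^1_{ij}e_j=\tfrac12(e_i+e_j).
\]
Both preserve $\R^n_+$ and the functional $s$.

\begin{definition}\label{def:move}
Let $K$ be a corner. For $y\in\R^n_+$ with $y_i=0$, put $\bar y=A^0_{ij}y=A^1_{ij}y$. If $\bar y\in K$, let
\[
a_0(y)=\max\{u:\bar y+ue_i\in K\},\qquad a_1(y)=\max\{u:\bar y+ue_j\in K\}.
\]
The \emph{move} $T_{ij}$ is defined by
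\[
T_{ij}K=\big\{y+ue_i:\ y\in\R^n_+,\ y_i=0,\ \bar y\in K,\ 0\le2u\le a_0(y)+a_1(y)\big\}.
\]
A \emph{word} of length $m$ is a sequence $w=((i_1,j_1),\dots,(i_m,j_m))$ of ordered pairs of distinct indices. We put $T_w=T_{i_1j_1}\circ\dots\circ T_{i_mj_m}$.
\end{definition}

\begin{lemma}\label{lem:move}
The set $T_{ij}K$ is a corner with the same volume as $K$, and it is a linear image of a body obtained from $K$ by two shakings. Moreover $T_{ij}$ preserves inclusions, and $T_{ij}(tK)=tT_{ij}K$ for $t>0$.
\end{lemma}

This is verified in the appendix. Let $\eta\in(0,1/4]$ be the absolute constant from Lemma~\ref{lem:mix} below. Call a corner \emph{regular} if it is generated by a subset of $[\alpha,(1+\eta)\alpha]^n$ for some $\alpha>0$.

The proof has three parts. The first treats regular corners at a fast rate. The second makes slower progress on arbitrary corners. The third recovers the fast rate for corners that are already close to a simplex.

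\begin{lemma}\label{lem:step1}
For every $n\ge2$ and $0<\tau\le1$ there is a word $w(\tau)$ of length $O(n\log(n/\tau))$ such that $R(T_{w(\tau)}K)\le1+\tau$ for every regular corner $K\subseteq\R^n_+$.
\end{lemma}

\begin{lemma}\label{lem:step2}
For every corner $K$,
\[
R(T_{w(\tau)}K)\le(1+\tau)\,\frac{R(K)+\eta}{1+\eta}.
\]
\end{lemma}

\begin{lemma}\label{lem:step3}
Let $0<\delta\le\delta_0:=\big(\eta/(10n^2)\big)^2$. If $K$ is a corner with $R(K)\le1+\delta$, then $R(T_{w(\delta^2)}K)\le1+\delta^{3/2}$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Remark~\ref{rem:affine} and Lemmas~\ref{lem:corner} and~\ref{lem:move}, we may start from a corner with $R\le n$ and count moves.

Let $\tau=\eta\delta_0/8$. By Lemma~\ref{lem:step2}, applying $T_{w(\tau)}$ replaces $\rho=R-1$ by at most
\[
\frac{1+\tau}{1+\eta}\,\rho+\tau\le\Big(1-\frac\eta4\Big)\rho+\tau .
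\]
After $k$ applications we have $\rho\le n(1-\eta/4)^k+\delta_0/2$. So $O(\log n)$ applications, of $O(n\log n)$ moves each, give $R\le1+\delta_0$.

Next put $\delta_{k+1}=\delta_k^{3/2}$, and apply Lemma~\ref{lem:step3} with $\delta=\delta_k$ for $k=0,1,\dots$ as long as $\delta_k>\eps$. This ends with $R\le1+\eps$. Since $\delta_k\le1/n$, step $k$ uses $O(n\log(1/\delta_k))$ moves. The numbers $\log(1/\delta_k)$ grow geometrically and are less than $\log(1/\eps)$, so these steps use $O(n\log(1/\eps))$ moves in total.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step1}: mixing the normals}

A move acts on generating sets by an explicit formula.

\begin{lemma}\label{lem:normals}
If $\cC\subseteq(0,\infty)^n$ generates $K$, then $T_{ij}K$ is generated by the vectors
\begin{equation}\label{eq:star}
p\,(A^0_{ij})^\top c+(1-p)\,(A^1_{ij})^\top c',\qquad\text{where } c,c'\in\cC\text{ and } p=\frac{c'_j}{c_i+c'_j}.
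\end{equation}
\end{lemma}

\begin{proof}
Write $x\in\R^n_+$ as $y+ue_i$ with $y_i=0$, and consider the two numbers
\[
\min_{c\in\cC}\frac{1-\ip c{\bar y}}{c_i},\qquad\min_{c'\in\cC}\frac{1-\ip{c'}{\bar y}}{c'_j}.
\]
They equal $a_0(y)$ and $a_1(y)$ if $\bar y\in K$, and both are negative otherwise. So $x\in T_{ij}K$ exactly when their sum is at least $2u$. Since $A^0_{ij}x=\bar y+ue_i$ and $A^1_{ij}x=\bar y+ue_j$, this says that
\[
\frac{1-\ip c{A^0_{ij}x}}{c_i}+\frac{1-\ip{c'}{A^1_{ij}x}}{c'_j}\ge0\qquad\text{for all }c,c'\in\cC .
\]
Multiplying by $c_ic'_j/(c_i+c'_j)$ gives the result.
\end{proof}

We read \eqref{eq:star} as an expectation over a coin flip. Call a random string $b\in\{0,1\}^m$ \emph{$\eta$-biased} if
\[
\big|\bP(b_k=0\mid b_1,\dots,b_{k-1})-\tfrac12\big|\le\eta\qquad\text{for all }k .
\]
These are the sources of Santha and Vazirani \cite{SV}. For a word $w$ of length $m$, put
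\[
A^b_w=A^{b_m}_{i_mj_m}\cdots A^{b_1}_{i_1j_1}.
\]

\begin{lemma}\label{lem:mix}
There is an absolute constant $\eta\in(0,1/4]$ with the following property. For every $n\ge2$ there is a word $w$ of length $O(n)$ such that
\[
\bE|A^b_wv|^2\le\tfrac14|v|^2
\]
for every $\eta$-biased $b$ and every $v\in\R^n$ with $s(v)=0$.
\end{lemma}

The proof is in the appendix.

\begin{proof}[Proof of Lemma~\ref{lem:step1}]
Let $w(\tau)$ consist of $k=\lceil\log_2(3\sqrt n/\tau)\rceil$ copies of the word from Lemma~\ref{lem:mix}. Let $K$ be generated by $\cC\subseteq[\alpha,(1+\eta)\alpha]^n$. Each coordinate of \eqref{eq:star} is a convex combination of coordinates of $c$ and $c'$. Hence every generating set produced by Lemma~\ref{lem:normals} stays in the same box, and every weight that occurs satisfies $|p-\frac12|\le\eta$.

Apply Lemma~\ref{lem:normals} once for each letter, unfolding the outermost move first. We find that $T_{w(\tau)}K$ is generated by vectors $\hat c$, each of which satisfies
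\[
\ip{\hat c}{v}=\bE\,\ip{c(b)}{A^b_{w(\tau)}v}\qquad(v\in\R^n)
\]
for some $\eta$-biased string $b$ and some map $b\mapsto c(b)\in\cC$.

Conditioned on an initial segment, the rest of an $\eta$-biased string is $\eta$-biased. So Lemma~\ref{lem:mix} can be applied to the $k$ copies in turn. With $v=e_a-e_l$ this gives
\[
|\hat c_a-\hat c_l|\le(1+\eta)\alpha\sqrt n\cdot2^{-k}\sqrt2\le\tau\alpha .
\]
Therefore $\max_l\hat c_l\le(1+\tau)\min_l\hat c_l$. If $\mu$ is the largest value of $\min_l\hat c_l$ over the generating set, then the gauge of $T_{w(\tau)}K$ lies between $\mu$ and $(1+\tau)\mu$ on $\Sigma$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step2}: comparison with a regular corner}

A linear gauge stays regular when a small multiple of an arbitrary gauge is added to it. Because moves preserve inclusions, this reduces the oscillation by a fixed factor, in the manner of the oscillation decay arguments of elliptic regularity theory.

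\begin{proof}[Proof of Lemma~\ref{lem:step2}]
Write $R=R(K)$, and rescale so that $V=V_K$ takes values in $[1/R,1]$ on $\Sigma$. Then $\cC_K\subseteq[0,1]^n$. So the corner $G$ generated by $\one+\eta\,\cC_K$ is regular, and $V_G=1+\eta V$ on $\Sigma$. Since $t/(1+\eta t)$ is increasing in $t$,
\[
\frac1{R+\eta}\le\frac V{V_G}\le\frac1{1+\eta},\qquad\text{that is,}\qquad(1+\eta)G\subseteq K\subseteq(R+\eta)G .
\]
By Lemma~\ref{lem:move} the same inclusions hold for $T_{w(\tau)}G$ and $T_{w(\tau)}K$. Finally, $R(T_{w(\tau)}G)\le1+\tau$ by Lemma~\ref{lem:step1}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step3}: superlinear convergence near the simplex}

A corner close to $\Delta$ need not be regular. However, normals far from $\one$ matter only near the coordinate hyperplanes. This lets us place the corner between two regular corners of almost equal volume.

\begin{proof}[Proof of Lemma~\ref{lem:step3}]
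Rescale so that $1\le V_K\le1+\delta$ on $\Sigma$. Then $\one\in\cC_K\subseteq[0,1+\delta]^n$. Put $\alpha=1-\eta/3$, and write $c\vee\alpha$ for the vector with coordinates $\max(c_l,\alpha)$. Let $K_0$ and $K_1$ be the corners generated by
\[
\cC_K\cap[\alpha,\infty)^n\qquad\text{and}\qquad\{c\vee\alpha:c\in\cC_K\},
\]
and let $V_0,V_1$ be their gauges. Both corners are regular, since $1+\delta\le(1+\eta)\alpha$. On $\Sigma$ we have
\[
1\le V_0\le V_K\le V_1\le1+\delta .
\]

Suppose that $x\in\Sigma$ has all coordinates at least $3\delta/\eta$. If $c\in\cC_K$ has a coordinate $c_l<\alpha$, then
\[
\ip{c\vee\alpha}{x}\le1+\delta-x_l(1+\delta-\alpha)\le1\le V_0(x).
\]
Every other $c\in\cC_K$ belongs to the generating set of $K_0$. Hence $V_1(x)=V_0(x)$.

Let $X$ be uniform on $\Sigma$. Then $\bP(X_l<t)=1-(1-t)^{n-1}\le nt$, so $V_0(X)\ne V_1(X)$ with probability at most $3n^2\delta/\eta$. Integration along rays gives $\vol K_a/\vol\Delta=\bE\,V_a(X)^{-n}$, and both integrands lie in $[1-n\delta,1]\subseteq[\frac12,1]$. It follows that $\vol K_0/\vol K_1\le1+6n^3\delta^2/\eta$. So the numbers $r_a=(\vol K_a/\vol\Delta)^{1/n}$ satisfy
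\[
r_0/r_1\le1+6n^2\delta^2/\eta\le1+\tfrac35\delta^{3/2}.
\]

Let $T=T_{w(\delta^2)}$. By Lemma~\ref{lem:step1}, each $TK_a$ lies between two dilates of $\Delta$ whose ratio is at most $1+\delta^2$. It also has the volume of $r_a\Delta$. Therefore
\[
(1+\delta^2)^{-1}r_1\Delta\subseteq TK_1\subseteq TK\subseteq TK_0\subseteq(1+\delta^2)r_0\Delta .
\]
Since $\sqrt\delta\le1/160$, we conclude that $R(TK)\le(1+\delta^2)^2(1+\frac35\delta^{3/2})\le1+\delta^{3/2}$.
\end{proof}

\section{Closing remarks and future directions}

Theorem~\ref{thm:main} shows that, at high accuracy, each further halving of $\eps$ costs $\Theta(n)$ shakings on average. Two questions remain.

\begin{enumerate}
\item The term $n\log^2n$ arises because Lemma~\ref{lem:step2} spends $O(n\log n)$ moves to gain a constant factor. We expect that this can be avoided.
\begin{problem}
Is $N(n,\eps)=O(n\log(n/\eps))$ for all $0<\eps\le1$?
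\end{problem}
By Lemma~\ref{lem:step3}, it would be enough to reach a corner with $R\le1+\delta_0$ in $O(n\log n)$ shakings.

\item The theorem of \cite{CCG} applies to all compact sets of positive volume, whereas we use convexity to represent a gauge by a generating set. We do not know whether a similar bound holds without convexity.
\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:move}}

\begin{proof}
Write points as $(x_i,x_j,z)$, where $z$ collects the other coordinates. Since $K$ is a corner, a line parallel to $e_i+e_j$ that meets $K$ does so in a segment starting on $\{\min(x_i,x_j)=0\}$. Shake along $e_i+e_j$ onto $\{x_j=0\}$. In the coordinates $r=x_i-x_j$ and $t=x_j$, the result is
\[
\{(r,t,z):\ t\ge0,\ (r_++t,\ r_-+t,\ z)\in K\},\qquad r_\pm=\max(\pm r,0).
\]
Fix $t\ge0$ and $z\ge0$, and let $y=(0,2t,z)$, so that $\bar y=(t,t,z)$. The set of admissible $r$ is $[-a_1(y),a_0(y)]$ if $\bar y\in K$, and is empty otherwise. Shaking along the $r$-axis onto $\{r=0\}$ replaces this interval by $[0,a_0(y)+a_1(y)]$. The volume-preserving linear map $(r,t,z)\mapsto(r/2,2t,z)$ then gives $T_{ij}K$.

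So $T_{ij}K$ is a convex body with the volume of $K$. It is a corner, because decreasing $y$ preserves the condition $\bar y\in K$ and does not decrease $a_0$ or $a_1$. The last two assertions are immediate from Definition~\ref{def:move}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mix}}

The matrices $A^b_{ij}$ redistribute mass at random between two sites, much as in the heat conduction model of Kipnis, Marchioro and Presutti \cite{KMP}. Their mean is the averaging map on the pair. We must show that the fluctuations around this mean dissipate faster than they are created.

\begin{proof}
For a random vector $Y$ write $\|Y\|=(\bE|Y|^2)^{1/2}$. Call $v$ \emph{balanced} if $s(v)=0$. For a matching $M$, let $P_M$ be the orthogonal projection that averages the two coordinates of each edge and fixes the unmatched coordinates. Orient each edge $e=(i,j)$ arbitrarily and put $f_e=(e_i-e_j)/\sqrt2$. A \emph{layer} on $M$ is a word that lists each edge of $M$ once. A \emph{round} on $M$ consists of two identical layers.

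\medskip\noindent\textbf{Step 1: one round with fair bits.}
The map $A^b_{ij}$ preserves $v_i+v_j$ and replaces $v_i-v_j$ by $(-1)^bv_i$. So a round with independent fair bits sends $v$ to
\[
P_Mv+\sum_{e\in M}z_ef_e,\qquad z_e=\frac{\xi_e\,(v_i+v_j+\xi'_ev_i)}{2\sqrt2},
\]
where the $\xi_e,\xi'_e$ are independent fair signs. We have $\bE z_e^2=\frac18\big((v_i+v_j)^2+v_i^2\big)$. The largest eigenvalue of this quadratic form is $\kappa=(3+\sqrt5)/16$. Hence
\begin{equation}\label{eq:kappa}
\sum_{e\in M}\bE z_e^2\le\kappa|v|^2,\qquad\kappa<\tfrac13 .
\end{equation}

\medskip\noindent\textbf{Step 2: the schedule.}
We use the existence of bounded degree expanders \cite{HLW}. There are absolute constants $D$ and $\gamma>0$ such that, for all large $q$, some graph on $\{1,\dots,q\}$ is a disjoint union of matchings $G_1,\dots,G_D$ and satisfies
\[
\sum_{\text{edges }ab}(u_a-u_b)^2\ge\gamma|u|^2\qquad\text{for all balanced }u\in\R^q .
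\]
For balanced $u$, put $u^0=u$ and $u^k=P_{G_k}u^{k-1}$. Then $|u|^2-|u^D|^2=\sum_k|u^{k-1}-u^k|^2$. Since $u^k$ lies in the range of $P_{G_k}$,
\[
\frac\gamma2|u|^2\le\sum_k|u-P_{G_k}u|^2\le\sum_k|u-u^k|^2\le D^2\big(|u|^2-|u^D|^2\big).
\]
Thus $|u^D|^2\le\lambda|u|^2$ with $\lambda=1-\gamma/(2D^2)$, whatever the order of the matchings.

Fix an absolute constant $r$ so large that $L=(r+1)D$ satisfies $2^{-r}L/(1-\lambda)\le1$. In Steps 2--4 assume that $n=2^rq$, and index the coordinates by $\{1,\dots,q\}\times\{0,1\}^r$. Let each $G_k$ act on the first factor, and let $Q_k$ be the perfect matching that flips the $k$th bit of the second factor. Let $M_1,M_2,\dots$ be the periodic sequence of matchings with period
\[
G_1,Q_1,\dots,Q_r,\ \ G_2,Q_1,\dots,Q_r,\ \ \dots,\ \ G_D,Q_1,\dots,Q_r .
\]
Put $P_{h,t}=P_{M_t}\cdots P_{M_{h+1}}$ and $P_{t,t}=I$. The projections $P_{Q_k}$ commute with all the others. So any $L$ consecutive projections average over the second factor and apply each $P_{G_k}$ once. For balanced $v$ this gives $|P_{h,h+L}v|^2\le\lambda|v|^2$, and therefore
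\begin{equation}\label{eq:mean}
\sum_{t\ge h}|P_{h,t}v|^2\le\frac L{1-\lambda}|v|^2 .
\end{equation}

Let $\beta_{h,t}=\max_{e\in M_h}|P_{h,t}f_e|^2$. We claim that
\begin{equation}\label{eq:three}
\sum_{t\ge h}\beta_{h,t}\le3 .
\end{equation}
Note that $P_{Q_k}$ halves the squared norm of any vector on whose support the $k$th bit is constant. There are two cases.
\begin{enumerate}
\item $M_h$ is one of the $G_k$. The next $r$ rounds each halve the squared norm of $f_e$. By \eqref{eq:mean}, whose proof bounds each term separately, the sum is at most $2+2^{-r}L/(1-\lambda)\le3$.
\item $M_h=Q_k$. Of the next $r$ rounds, $r-1$ halve the squared norm and the remaining one does not increase it. The round after these is $Q_k$ again, and it annihilates the vector because $P_{Q_k}f_e=0$. The sum is at most $1+\sum_{l\ge0}2^{-l}=3$.
\end{enumerate}

\medskip\noindent\textbf{Step 3: contraction with fair bits.}
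Run the rounds $M_1,M_2,\dots$ with independent fair bits, starting from a balanced $v$. The vector after $t$ rounds is
\[
v^t=P_{0,t}v+\sum_{h=1}^t\sum_{e\in M_h}z_{h,e}\,P_{h,t}f_e .
\]
Each $z_{h,e}$ contains the fresh sign $\xi_{h,e}$ as a factor, so these variables have mean zero and are pairwise orthogonal. By \eqref{eq:kappa}, the numbers $E_t=\bE|v^t|^2$ satisfy
\[
E_t\le|P_{0,t}v|^2+\kappa\sum_{h=1}^t\beta_{h,t}E_{h-1}.
\]
Sum over $0\le t\le T$ and use \eqref{eq:mean} and \eqref{eq:three}. Since $3\kappa<1$, we get
\[
\sum_{t=0}^TE_t\le C_1|v|^2,\qquad C_1=\frac{L}{(1-\lambda)(1-3\kappa)} .
\]
The same bound holds when the process is started at any later round. Conditioning on $v^t$ therefore gives $E_T\le C_1E_t$ for all $t\le T$, and so $(T+1)E_T\le C_1^2|v|^2$. Fix an absolute constant $T$ for which this gives $\|v^T\|\le|v|/20$. Let $w_0$ be the word formed by the first $T$ rounds. It has $2T$ layers and length at most $Tn$.

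\medskip\noindent\textbf{Step 4: biased bits.}
Let $b$ be $\eta$-biased. Using independent uniform variables $U_k\in[0,1]$, realize $b_k$ as the indicator of $U_k>\bP(b_k=0\mid b_1,\dots,b_{k-1})$. Let $b'_k$ be the indicator of $U_k>1/2$. The bits $b'_k$ are independent and fair, and $b_k\neq b'_k$ only if $|U_k-\frac12|\le\eta$.

Let $y_l$ and $y'_l$ be the vectors after $l$ layers under $b$ and $b'$, both started from $v$. Let $B_l$ and $B'_l$ be the matrices of layer $l$. They have operator norm at most $\sqrt2$, and
\[
y_l-y'_l=B_l(y_{l-1}-y'_{l-1})+(B_l-B'_l)y'_{l-1}.
\]
We have $(A^0_{ij}-A^1_{ij})x=x_i(e_i-e_j)$, and $y'_{l-1}$ is independent of the uniform variables of layer $l$. Hence
\[
\|(B_l-B'_l)y'_{l-1}\|\le2\sqrt\eta\,\|y'_{l-1}\|\le2\sqrt\eta\;2^{(l-1)/2}|v|.
\]
By induction, $\|y_{2T}-y'_{2T}\|\le4T2^T\sqrt\eta\,|v|$. Choose $\eta\le1/4$ so that $4T2^T\sqrt\eta\le1/20$. Together with Step 3 this gives
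\begin{equation}\label{eq:tenth}
\|A^b_{w_0}v\|\le\tfrac1{10}|v|\qquad\text{for all balanced }v\text{ and all $\eta$-biased }b .
\end{equation}

\medskip\noindent\textbf{Step 5: all large $n$.}
Let $n'$ be the largest multiple of $2^r$ not exceeding $n$, and let $S$ be a set of $n'$ coordinates. If $v\in\R^n$ is balanced, then the projection of $v|_S$ onto the constant vectors has norm
\[
\frac1{\sqrt{n'}}\Big|\sum_{l\notin S}v_l\Big|\le\sqrt{2^r/n'}\;|v| .
\]
Run $w_0$ on the coordinates in $S$. Its matrix has norm at most $2^T$. So if $n$ exceeds an absolute constant $n_0$, then by \eqref{eq:tenth} the output $Y$ satisfies $\|Y|_S\|\le|v|/5$. The coordinates outside $S$ are unchanged, and hence $\|Y\|\le6|v|/5$.

Do this for a set $S_1$ and then for a set $S_2$ whose complement lies in $S_1$. The final vector has norm $\|\cdot\|$ at most $6|v|/25$ on $S_2$ and at most $|v|/5$ outside $S_2$. The total is at most $|v|/2$, as required.

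\medskip\noindent\textbf{Step 6: $n\le n_0$.}
Every $A^b_{ij}$ is a contraction in the $\ell_1$ norm. Consider the word $(1,2),(1,3),\dots,(1,n)$. With probability at least $4^{-n}$ all its bits are $0$. Its matrix then sends every $e_j$ to $(e_1+e_j)/2$, so it halves each balanced vector. Each copy of this word therefore multiplies the expected squared $\ell_1$ norm by at most $1-\frac34\cdot4^{-n_0}$. Since $|v|\le\sum_l|v_l|\le\sqrt{n_0}\,|v|$, a bounded number of copies has the required property.
\end{proof}

\end{document}
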